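\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\step}[1]{\medskip\noindent{\bf\em #1}}

\begin{document}

\title{(Un)distorted interval diffeomorphisms\\ from a single commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\noindent{\bf Abstract.} We give a short, elementary proof of a theorem of Navas: some $C^\infty$
diffeomorphisms of the closed interval are distorted in class $C^1$ but not in class $C^2$. The example
is a perturbed translation, and its distortion is read off from one commutator identity.

\vspace{0.7cm}

Let $\Gamma$ be a finitely generated group, with word-length $\|\cdot\|$. For $f\in\Gamma$, the
sequence $\|f^n\|$ is subadditive, so the limit
$$\lim_{n\to\infty}\frac{\|f^n\|}{n}$$
exists and can be computed along any subsequence. Following Gromov \cite{gromov}, one calls $f$
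{\em distorted} in $\Gamma$ when this limit is zero. An element of an arbitrary group is distorted if it is
so in some finitely generated subgroup. When the ambient group is that of the $C^r$ diffeomorphisms of a
compact manifold, we speak of {\em $C^r$-distorted} elements. Navas asked in \cite{Na} how much this
depends on $r$.

\medskip

\noindent{\bf Question.} For $1\le r<s$, can a $C^s$ diffeomorphism be $C^r$-distorted without being
$C^s$-distorted?

\medskip

For the circle and $(r,s)=(2,\infty)$, the answer is negative by the work of Eynard-Bontemps and Militon
\cite{EM}; see \cite{EN26} for a recent account. Our subject is the positive answer obtained in \cite{Na}.

\medskip

\noindent{\bf Main Theorem} (Navas){\bf .} The closed interval admits $C^\infty$ diffeomorphisms that
are distorted in $\Diff^1_+$ and undistorted in $\Diff^2_+$.

\medskip

The original proof gets undistortion from results of \cite{EN} on the Mather invariant. For distortion, it
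uses an infinitely flat action of the affine group, further copies of this action inside infinitely many
fundamental domains, and a Kopell-type lemma showing that two infinite products are of class $C^1$.
Dinamarca and Escayola \cite{DE} replaced the first part by Kopell-type estimates, and refined the second
to reach every class $C^{1+\alpha}$ with $\alpha<1$. These are the only earlier proofs that we know.

The proof below needs none of these tools. In \S 1, undistortion comes from counting hyperbolic fixed
points. In \S 2, distortion comes from the identity
$$f^{3^k}=a^k\,t^{-2}\,[\,a^kh^ka^{-k},\psi\,]\,t^4\,a^{-k},$$
where $a,t$ are affine maps of the line and $h,\psi$ have compact support. Two choices account for the
simplification. First, we perturb a translation by an {\em antiperiodic} vector field, which makes the
perturbation accumulated by $f^n$, for odd $n$, the commutator of its own first half with a translation.
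Second, we build $h$ from exact rescalings of this field that accumulate at an interior point, so that its
regularity is immediate.

The general plan is that of \cite{Na}: perturb a distorted map inside a fundamental domain, use the
variation of $\log Df^n$ as an obstruction, and encode roots of the accumulated perturbations in fixed
$C^1$ maps. Storing a sequence of maps on disjoint supports and recovering them through commutators is a
classical device; see \cite{Av,CF,LM}. Examining the accumulated perturbation directly to prove undistortion
is done in \cite{DE}, and the use of parabolic M\"obius maps as distorted interval diffeomorphisms appears
in \cite{EN}.

The Main Theorem is completely proved in \S\S 1--2, and the remaining sections are complements. In \S 3
we show that $\|f^n\|$ can be made of order exactly $\log n$, which closes a small gap between the upper
and lower bounds of \cite{Na}. In \S 4 we treat the circle and compact supports. The Appendix shows that
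$f$ remains distorted for every modulus of continuity of the derivative weaker than the Lipschitz one, which
contains the theorem of \cite{DE}.


\section{On the $C^2$ undistortion of a perturbed translation}

Diffeomorphisms preserve the orientation, products are compositions, and $[u,v]:=uvu^{-1}v^{-1}$.

Our closed interval is $J:=[-\infty,+\infty]$, with the smooth structure given by the coordinate
$\theta=\arctan x$. In other words, $J$ is the half-circle of rays in $\{(\xi,\eta)\in\R^2:\xi\ge0\}$,
labelled by their slopes. An affine map $x\mapsto\lambda x+b$ with $\lambda>0$ is induced by the linear map
$(\xi,\eta)\mapsto(\xi,\lambda\eta+b\xi)$, so it is a $C^\infty$ diffeomorphism of $J$. Compactly supported
$C^r$ diffeomorphisms of $\R$ are $C^r$ diffeomorphisms of $J$ as well. We put
$$t(x):=x+1,\qquad a(x):=3x,\qquad\mbox{so that}\qquad t^{3^k}=a^kta^{-k}.$$

\step{The example.} Take a $C^\infty$ function $X$ with compact support in $(0,1)$ such that $X(1/2)=0$
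and $X'(1/2)=1$. Extend it to a vector field on $\R$ by the rule
$$X(x+1)=-X(x).$$
For integers $p<q$, let $g_{p,q}$ be the time-1 map of the field equal to $X$ on $[p,q]$ and to zero
elsewhere. This field is $C^\infty$, because $X$ vanishes near the integers. The maps $g_{p,q}$ commute, and
\begin{equation}\label{rules}
g_{p,q}\,g_{q,q'}=g_{p,q'},\qquad t^n g_{p,q}\,t^{-n}=(g_{p+n,q+n})^{(-1)^n}.
\end{equation}
Our example is the $C^\infty$ diffeomorphism $f:=g_{0,2}\,t^2$ of $J$. By (\ref{rules}), its iterates are
\begin{equation}\label{iterates}
f^n=g_{0,2n}\,t^{2n}\qquad(n\ge1).
\end{equation}

\step{Counting fixed points.} For $u\in\Diff^2_+(J)$, let $V(u)<\infty$ be the total variation of
$\log Du$, where $D$ is the derivative in the coordinate $\theta$. The chain rule gives
$V(uv)\le V(u)+V(v)$ and $V(u^{-1})=V(u)$.

The map $g_{0,2n}$ fixes each integer with derivative $1$, and fixes each of the points
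$\frac12,\frac32,\dots,2n-\frac12$ with derivative $e^{\pm1}$. Derivatives at fixed points do not depend on
the coordinate, so $V(g_{0,2n})\ge4n$. For $m=3^k$ we have $t^{2m}=a^kt^2a^{-k}$, and (\ref{iterates}) yields
$$V(f^m)\ \ge\ V(g_{0,2m})-V(t^{2m})\ \ge\ 4m-2k\,V(a)-2\,V(t).$$
In any finitely generated subgroup of $\Diff^2_+(J)$ containing $f$, we have $V(f^m)\le C\|f^m\|$, where
$C$ is the largest value of $V$ on the generators. Hence $\lim\|f^n\|/n\ge4/C>0$, and $f$ is $C^2$-undistorted.

\medskip

\noindent{\bf Remark.} Only the finiteness of $V$ on the generators was needed. Thus, like the examples of
\cite{Na}, the map $f$ is undistorted even among $C^1$ diffeomorphisms whose derivative has bounded variation.


\section{How to write $f^{3^k}$ with $8k+8$ letters}

\step{Doubling a block.} Let $n\ge1$ be odd. If a diffeomorphism $v$ agrees with $t^n$ on $[p,p+n]$, and if
$r$ commutes with $v$, then
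\begin{equation}\label{double}
[\,g_{p,p+n}\,r,\ v\,]=g_{p,p+2n}.
\end{equation}
Indeed, write $g:=g_{p,p+n}$. The factor $r$ cancels, so the commutator is $g\cdot vg^{-1}v^{-1}$. Since $g$
is supported in $[p,p+n]$, we have $vg^{-1}v^{-1}=t^ng^{-1}t^{-n}$, and this equals $g_{p+n,p+2n}$ by
(\ref{rules}). For $n=3$ and $p$ even, the signs of the successive copies of $X|_{[0,1]}$ are
$$\underbrace{+\quad-\quad+}_{g}\quad\underbrace{-\quad+\quad-}_{vg^{-1}v^{-1}}\ .$$

\step{Two more generators.} Let $\psi$ be a $C^\infty$ diffeomorphism supported in $[1,6]$ such that
$\psi(x)=x+1$ on $[2,3]$.

Consider the disjoint intervals $I_k:=3^{-k}\,[2,3]$, $k\ge1$, and define a vector field by
$$Y(x):=\frac{X(9^kx)}{k\,9^k}\quad\mbox{on }I_k,\qquad Y:=0\quad\mbox{elsewhere}.$$
Since $9^kI_k$ has integer endpoints, $Y$ is smooth away from the origin. On $I_k$, both $|Y|$ and $|Y'|$ are
$O(1/k)$. So $Y$ and $Y'$ tend to zero at the origin, and $Y$ is of class $C^1$. Its time-1 map $h$ is
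therefore a $C^1$ diffeomorphism, supported in $[0,1]$. We work in the group
$$\Gamma:=\langle f,a,t,h,\psi\rangle\subset\Diff^1_+(J).$$

\step{The identity.} Fix $k\ge1$ and put $m:=3^k$. The map $a^{2k}h^ka^{-2k}$ is the time-1 map of the field
$x\mapsto k\,9^k\,Y(9^{-k}x)$. This field equals $X$ on $9^kI_k=[2m,3m]$. It vanishes on the rest of
$[m,6m]$, because $9^kI_j=3^{k-j}[2m,3m]$ misses $(m,6m)$ for $j\ne k$. Thus
$$a^{2k}h^ka^{-2k}=g_{2m,3m}\,r,\qquad\mbox{where $r$ is the identity on }[m,6m].$$
The map $v:=a^k\psi a^{-k}$ is supported in $[m,6m]$, so it commutes with $r$. It also agrees with $t^m$ on
$[2m,3m]$. As $m$ is odd, (\ref{double}) applies, and together with (\ref{rules}) and (\ref{iterates}) it gives
$$[\,a^{2k}h^ka^{-2k},\ a^k\psi a^{-k}\,]=g_{2m,4m}=t^{2m}f^m\,t^{-4m}.$$
Substituting $t^m=a^kta^{-k}$, we obtain
\begin{equation}\label{word}
f^{3^k}=a^k\,t^{-2}\,[\,a^kh^ka^{-k},\psi\,]\,t^4\,a^{-k}.
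\end{equation}
Therefore $\|f^{3^k}\|\le8k+8$, and $f$ is distorted in $\Gamma$. The Main Theorem is proved.
\hfill$\square$


\section{Exactly exponential distortion}

It is shown in \cite{Na} that the iterates of a nontrivial $C^1$ diffeomorphism of the interval never have
word-length $o(\log n)$. The upper bounds obtained there exceed $\log n$ by a factor that tends to infinity
as slowly as desired. A second use of (\ref{double}) removes this factor for all iterates of $f$.

\medskip

\noindent{\bf Proposition.} {\em There are a finitely generated subgroup of $\Diff^1_+(J)$ containing $f$ and
constants $c,C>0$ such that $c\log n\le\|f^n\|\le C\log n$ for every $n\ge2$.}

\medskip

\noindent{\bf Proof.} Add to $\Gamma$ a $C^\infty$ diffeomorphism $\sigma$ supported in $[-3,3]$ with
$\sigma(x)=2x$ on $[-1,1]$. The relations $t^{3j+d}=at^ja^{-1}t^d$, $d\in\{0,1,2\}$, show that
$\|t^n\|=O(\log n)$.

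For the upper bound we may assume that $n$ is odd. Choose $m=3^k$ with $n\le m<3n$, and set
$$w:=g_{0,6m}\,t^n\,g_{0,6m}\,t^{-n},\qquad v:=[\,a^k\sigma a^{-k},\,t^n\,].$$
Since $g_{0,6m}=f^{3m}t^{-6m}$, identity (\ref{word}) shows that $\|w\|=O(\log n)$, and clearly
$\|v\|=O(\log n)$. By (\ref{rules}),
$$w=g_{0,6m}\,(g_{n,6m+n})^{-1}=g_{0,n}\,(g_{6m,6m+n})^{-1}.$$
The map $v$ is supported in $[-3m,4m]$, so it commutes with the last factor. It agrees with $t^n$ on $[0,n]$,
where its four factors act by
$$x\ \mapsto\ x-n\ \mapsto\ \frac{x-n}2\ \mapsto\ \frac{x+n}2\ \mapsto\ x+n.$$
By (\ref{double}) and (\ref{iterates}), we get $f^n=[w,v]\,t^{2n}$, which has length $O(\log n)$.

For the lower bound we compare derivatives, as in \cite{Na}. The map $f^n$ sends $[-2n,-2n+2]$, whose
$\theta$-length is $O(n^{-2})$, onto $[0,2]$. So $\max Df^n\ge c'n^2$ for some $c'>0$. Also
$\max Df^n\le L^{\|f^n\|}$, where $L$ bounds the derivatives of the generators and their inverses. Taking
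logarithms ends the proof. \hfill$\square$


\section{A remark on the circle and on compact supports}

The arguments of \S\S 1--2 use the interval $J$ only through the fact that $a$ and $t$ extend smoothly to
it. They thus apply without change to the projective line $\R\cup\{\infty\}$, and give a circle diffeomorphism
with one fixed point that is $C^1$-distorted and $C^2$-undistorted.

One can also get examples that are the identity near the boundary, as in \cite{Na}. There is a $C^\infty$
diffeomorphism $\R\to(0,1)$ that carries $\partial_x$ and $x\,\partial_x$ to vector fields on $[0,1]$ that are
infinitely flat at both endpoints (see \cite{tsuboi,book}). Transport all the generators by it and extend them
by the identity to a larger interval. Again \S\S 1--2 apply without change.


\section{Appendix: Distortion in every class below $C^{1+Lip}$}

Let $\omega:[0,\infty)\to[0,\infty)$ be a nonzero, continuous, nondecreasing and concave function with
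$\omega(0)=0$. Say that $u\in\Diff^1_+(J)$ is of class $C^{1,\omega}$ if $\log Du$ admits a constant multiple
of $\omega$ as a modulus of continuity. Since $\omega(Ls)\le L\,\omega(s)$ for $L\ge1$, these maps form a group.
It contains the $C^\infty$ diffeomorphisms and does not depend on the choice of smooth coordinate.

\medskip

\noindent{\bf Proposition.} {\em The diffeomorphism $f$ is $C^{1,\omega}$-distorted if and only if
$\omega(s)/s\to\infty$ as $s\to0$.}

\medskip

The choice $\omega(s)=s\log(1/s)$ for small $s$ gives distortion in all the classes $C^{1+\alpha}$, $\alpha<1$,
at once, and hence recovers the theorem of \cite{DE}.

\medskip

\noindent{\bf Proof.} The ratio $\omega(s)/s$ is monotone. If it is bounded, then $C^{1,\omega}$ maps have
Lipschitz derivative, and $f$ is undistorted by the Remark in \S 1.

Suppose that $\omega(s)/s\to\infty$. We only have to modify $h$. For each $k\ge1$, choose an integer
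$N_k\ge2k$ so large that, with $\lambda_k:=3^{N_k+k}$ and $\ell_k:=3^{N_k-k}$,
$$9^ks\le\omega(s)\qquad\mbox{for }0\le s\le1/\lambda_k.$$
Redefine $Y$ on $I_k$ by $Y(x):=X(\lambda_kx)/(\ell_k\lambda_k)$. As $\ell_k\to\infty$, this is still a $C^1$
field. Let $(h^\tau)$ be its flow, and $h:=h^1$.

Let $C$ bound $|X'|$ and $|X''|$. On $I_k$ we have $|Y'|\le C\,9^k/\lambda_k$ and $|Y''|\le C\,9^k$. So, for
$x,y\in I_k$,
$$|Y'(x)-Y'(y)|\ \le\ 2C\,9^k\min\{|x-y|,1/\lambda_k\}\ \le\ 2C\,\omega(|x-y|).$$
Since $Y'$ vanishes outside the interiors of the $I_k$, the same bound with $4C$ holds for all $x,y\in\R$.
The maps $h^\tau$, $0\le\tau\le1$, are $e^C$-Lipschitz. The standard formula
$\log h'=\int_0^1Y'\circ h^\tau\,d\tau$ (also used in \cite{DE}) then shows that $h$ is of class $C^{1,\omega}$.

Finally, put $m:=3^{N_k}$. Since $\lambda_kI_j=3^{k-j}[2m,3m]$, the conjugate of $h^{\ell_k}$ by $a^{N_k+k}$
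equals $g_{2m,3m}$ on $[m,6m]$. The computation leading to (\ref{word}), now with $v:=a^{N_k}\psi a^{-N_k}$, gives
$$f^m=a^{N_k}\,t^{-2}\,[\,a^kh^{\ell_k}a^{-k},\psi\,]\,t^4\,a^{-N_k}.$$
This word has length $2N_k+4k+2\ell_k+8$, which is $o(m)$ because $\ell_k/m=3^{-k}$. \hfill$\square$


\end{document}
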